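\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Stable matchings under nonuniform preferences]{On the expected number of stable matchings under nonuniform random preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth asked for the expected number of stable matchings of $n$ men and $n$ women, and Pittel showed that for uniform preferences it is asymptotic to $e^{-1}n\log n$. We answer the question for a wide class of nonuniform preferences, which includes the logit model with arbitrary bounded scores. The order is always $n\log n$. Under a continuity condition the coefficient is $e^{-1}\prod_{k\ge2}e^{-\sigma_k^2}(1-\sigma_k^2)^{-1}$, where the $\sigma_k$ are the singular values of a doubly stochastic matrix of mutual attractions.
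\end{abstract}

\maketitle

\section{Introduction and main results}

Let each of $n$ men and $n$ women rank the members of the other side, without ties. A matching is a bijection $\mu$ from the men to the women. It is stable if no man and woman like each other better than their partners in $\mu$. Gale and Shapley \cite{GS} proved that the number $S_n$ of stable matchings is always positive. Irving and Leather \cite{IL} constructed instances where $S_n$ is about $2.28^n$, and showed that computing $S_n$ is \#P-complete. In the other direction, Kawarabayashi, Wada and Yoneda \cite{KWY} recently proved that $S_n<2.999^n$.

Knuth \cite{Knu} asked how large $S_n$ is on average. For independent, uniformly random lists he wrote the probability that a given matching is stable as a $2n$-dimensional integral. Pittel \cite{Pit1} estimated this integral and found that
\begin{equation}\label{uniform}
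\ex[S_n]\sim e^{-1}n\log n .
\end{equation}
Lennon and Pittel \cite{LP} later determined the second moment. Both computations depend on the symmetry of the model: all $n!$ matchings are equally likely to be stable, and the integrand is governed by a few symmetric functions of its variables.

The standard model without this symmetry is the logit, or Plackett--Luce, model. Man $i$ gives woman $j$ a score $a_{ij}>0$, and he forms his list by drawing women without replacement, with probabilities proportional to their scores. Woman $j$ does the same with scores $b_{ij}$. Gimbert, Mathieu and Mauras \cite{GMM} bounded the expected number of stable \emph{pairs} in models of this kind. Ashlagi, Braverman, Saberi, Thomas and Zhao \cite{ABSTZ} found the average ranks in tiered markets, where a score depends only on the tier of the person who receives it.

The work closest to ours is by Ashlagi, Braverman and Zhao \cite{ABZ}, who allowed arbitrary bounded scores. They rescaled the matrix $(a_{ij}b_{ij})$ to a doubly stochastic one, combined Pittel's integral with bounds for permanents, and described the distribution of ranks in the stable matchings. Their estimates of the probabilities involved are accurate to within factors $e^{o(n)}$, and so do not give the order of $\ex[S_n]$. As far as we know, even a polynomial bound has been missing. Such a bound cannot be taken for granted: Hoffman, Levy and Mossel \cite{HLM} showed that Mallows preferences typically produce exponentially many stable matchings.

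In this paper we determine $\ex[S_n]$ asymptotically for the logit model with bounded scores, and for a considerably larger class. Let $(X_{ij},Y_{ij})$, $i,j\in[n]$, be independent random vectors with positive densities $f_{ij}$ on $[0,\infty)^2$. Man $i$ ranks the women in increasing order of $X_{ij}$, and woman $j$ ranks the men in increasing order of $Y_{ij}$. The densities may depend on $i$, $j$ and $n$, and $X_{ij}$ may be correlated with $Y_{ij}$. We use two conditions.

\smallskip\noindent
{\bf (H1)} The conditional hazard rates lie in $[1,K]$. That is, for all $i,j,x,y$,
\[
1\le \frac{f_{ij}(x,y)}{\int_x^\infty f_{ij}(u,y)\,du}\le K,\qquad
1\le \frac{f_{ij}(x,y)}{\int_y^\infty f_{ij}(x,v)\,dv}\le K .
\]

\noindent
{\bf (H2)} The functions $\log f_{ij}$ have a common modulus of continuity on $[0,\infty)^2$, which does not depend on $n$.
\smallskip

The logit model is the case of independent exponentials $X_{ij}$, $Y_{ij}$ with rates $a_{ij}$, $b_{ij}$. After each person's scores are multiplied by a suitable constant, it meets both conditions whenever no two scores given by one person differ by a factor above $K$. For a second example, let the pairs of values have arbitrary densities on $[0,1]^2$ lying between $1/\gamma$ and $\gamma$. The substitution $u\mapsto-\gamma^{-2}\log(1-u)$ gives (H1) with $K=\gamma^4$, and it gives (H2) if the densities are equicontinuous.

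\begin{Theorem}\label{order}
Under {\rm (H1)}, for all $n\ge2$,
\[
c(K)\,n\log n\le \ex[S_n]\le \exp(CK^{20})\,n\log n,
\]
where $c(K)>0$ and $C$ is an absolute constant.
\end{Theorem}

To identify the coefficient, put $A_{ij}=f_{ij}(0,0)$; in the logit model $A_{ij}=a_{ij}b_{ij}$. By Sinkhorn's theorem \cite{Sin} there is a unique doubly stochastic matrix $M$ of the form
\[
M_{ij}=\alpha_iA_{ij}\beta_j,\qquad \alpha_i,\beta_j>0 .
\]
Let $1=\sigma_1>\sigma_2\ge\dots\ge\sigma_n\ge0$ be its singular values.

\begin{Theorem}\label{sharp}
Let $K$ be fixed. Under {\rm (H1)} and {\rm (H2)}, as $n\to\infty$,
\[
\ex[S_n]\sim e^{-1}n\log n\;\prod_{k=2}^n\frac{e^{-\sigma_k^2}}{1-\sigma_k^2}.
\]
\end{Theorem}

Every factor of the product is at least $1$, and all of them equal $1$ when $A$ has rank one. Also, Gusfield \cite{Gus} showed how to list all stable matchings in time $O(n^2+nS_n)$. Hence the two theorems give the following.

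\begin{Corollary}
Let $K$ be fixed.

{\rm (1)} Among the models meeting {\rm (H1)} and {\rm (H2)}, the uniform one asymptotically minimizes $\ex[S_n]$. Formula \eqref{uniform} remains true when the pairs $(X_{ij},Y_{ij})$ are identically distributed, and in every logit model with $a_{ij}=a_j$, $b_{ij}=b_i$. This includes the tiered markets.

{\rm (2)} Under {\rm (H1)} alone, the stable matchings can be listed, and hence counted, in expected time $O(n^2\log n)$.
\end{Corollary}

{\bf Notes.} (a) The upper bound in Theorem \ref{order} has to be exponential in a power of $K$, though we have not tried to optimize the power. Let $K\ge2$ be an integer. Split the market into $K^2-1$ equal communities, with scores $K$ inside a community and $1$ across. Then $M$ has $K^2-2$ singular values equal to $1/2$, and the product in Theorem \ref{sharp} is $\bigl(\tfrac43e^{-1/4}\bigr)^{K^2-2}>e^{(K^2-2)/27}$.

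(b) In the second example an upper bound on the densities would not suffice. Form $n/2$ groups of two men and two women. Let all values be independent, uniform on $[0,1/2]$ inside a group and uniform on $[1/2,1]$ across. Then the market splits into the groups, and $\ex[S_n]=(9/8)^{n/2}$.

(c) Our results concern the expectation. We make no claim about the concentration of $S_n$.

\medskip
We do not evaluate the analogue of Knuth's integral. Instead we compare $S_n$ with the number $\Pi_n$ of stable pairs, that is, pairs belonging to at least one stable matching. For a matching $\mu$ write
\[
x_i=X_{i,\mu(i)},\qquad y_j=Y_{\mu^{-1}(j),j},\qquad \mathbf x=(x_i),\quad \mathbf y=(y_j).
\]
Call woman $j$ a \emph{candidate} of man $i$ if she prefers him to her husband, so that $Y_{ij}<y_j$. Let $P_{ii'}$ be the conditional probability, given $\mathbf y$ and given that $\mu$ is stable, that $\mu(i')$ is the candidate whom $i$ likes best. Thus $P=P(\mu,\mathbf y)$ is a substochastic matrix with zero diagonal. Put $F(z)=\det(I-zP)$.

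\begin{Lemma}\label{basic}
With the sums extending over all $n!$ matchings,
\[
\sum_\mu\ex\bigl[1_{\{\mu\text{ stable}\}}F(1)\bigr]=1,\qquad
\sum_\mu\ex\bigl[1_{\{\mu\text{ stable}\}}\bigl(nF(1)-F'(1)\bigr)\bigr]=\ex[\Pi_n].
\]
\end{Lemma}

We will show that the weight $nF(1)-F'(1)$ is bounded away from zero, and that for most stable matchings it is close to a constant. Since $\ex[\Pi_n]$ is much easier to estimate than $\ex[S_n]$, this gives both theorems.

Several ingredients are borrowed. Conditioning on the values of the matched pairs, which makes the stability constraints independent, is Pittel's device \cite{Pit1}, \cite{Pit2}. The cycles in the proof of Lemma \ref{basic} are the rotations of Irving and Leather \cite{IL}. Inclusion--exclusion over exposed rotations was used by Mauras \cite{Mau}, and the first identity is a determinant form of that idea. Stable pairs are counted by the method of Knuth, Motwani and Pittel \cite{KMP}, applied to nonuniform lists in \cite{GMM}. The matrix $M$ and the use of its permanent come from \cite{ABZ}.

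\section{Proof of Lemma \ref{basic}}

For a stable matching $\mu$ define a digraph $\Gamma(\mu)$ on the men: there is an arc $i\to i'$ if $\mu(i')$ is the best candidate of $i$. Every out-degree is at most $1$. Write $\mu\le\mu'$ if every man likes his wife in $\mu$ at least as much as his wife in $\mu'$. We use the classical fact (see \cite{Knu}) that giving each man the worse of his wives in two stable matchings produces a stable matching. We also need two standard properties of rotations, whose proofs are short.

\smallskip
{\bf (a)} \emph{If the men on a cycle of $\Gamma(\mu)$ move to their best candidates, the result is a stable matching $\mu'>\mu$.}

No woman is worse off in $\mu'$. So if $j$ prefers $i$ to her husband in $\mu'$, then she is a candidate of $i$ in $\mu$. Now $\mu'(i)$ is either his best candidate or $\mu(i)$, and by stability he prefers $\mu(i)$ to every candidate. Hence $(i,j)$ does not block $\mu'$.

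\smallskip
{\bf (b)} \emph{If $\mu<\mu'$ are stable, then $\Gamma(\mu)$ has a cycle inside the set $B=\{i:\mu(i)\ne\mu'(i)\}$.}

Let $i\in B$. The woman $\mu'(i)$ is a candidate of $i$ in $\mu$, since otherwise she and her husband in $\mu$ would block $\mu'$. So $i$ has a best candidate $j$. Either $j=\mu'(i)$, or $i$ prefers $j$ to $\mu'(i)$. In the second case $j$ prefers her husband in $\mu'$ to $i$, and she prefers $i$ to her husband in $\mu$. In both cases $\mu^{-1}(j)\in B$. Thus every vertex of $B$ has an arc into $B$.

\smallskip
Among the stable matchings that contain a given stable pair $(m,w)$ there is a greatest one. By (a) and (b), it is the only one of them in which every cycle of $\Gamma$ passes through $m$. For a digraph on $[n]$, let $W$ be the number of vertices $m$ such that every cycle passes through $m$; in particular $W=n$ if there is no cycle. We have shown that
\begin{equation}\label{pairs}
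\Pi_n=\sum_{\mu\text{ stable}}W(\Gamma(\mu)).
\end{equation}
Likewise, exactly one stable matching has an acyclic $\Gamma(\mu)$. It is the greatest one, which is the women-optimal matching.

Introduce the measure $\nu$ on pairs (matching, instance) given by
\[
\nu(\mathcal E)=\sum_\mu\pr\bigl(\mu\text{ is stable, and }\mathcal E\text{ holds for }\mu\bigr).
\]
Its total mass is $\ex[S_n]$. Fix $\mu$ and condition on $\mathbf y$. The rows $(X_{ij},Y_{ij})_{j\in[n]}$, $i\in[n]$, remain independent. Stability means that each man prefers his wife to all his candidates, which is one condition on each row. So the rows are independent under $\nu(\,\cdot\mid\mu,\mathbf y)$ as well, and the arcs of $\Gamma(\mu)$ are chosen independently according to the rows of $P$.

For any substochastic $P$, with loops allowed, the cycles of such a random digraph are disjoint. By inclusion--exclusion, the probability that there is no cycle is
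\[
\sum_{r\ge0}(-1)^r\sum_{\{C_1,\dots,C_r\}}\ \prod_{(i,i')\in C_1\cup\dots\cup C_r}P_{ii'}=\det(I-P),
\]
where the inner sum is over sets of disjoint cycles. Similarly, the probability that no cycle avoids $m$ is the principal minor of $I-P$ with row and column $m$ removed. Summing over $m$, the mean of $W$ is
\begin{equation}\label{T}
T(P):=\frac{d}{dw}\det(wI-P)\Big|_{w=1}=nF(1)-F'(1).
\end{equation}
Consequently $\int F(1)\,d\nu=1$, and for every event $\mathcal E$ determined by $(\mu,\mathbf y)$,
\begin{equation}\label{local}
\int_{\mathcal E}T(P)\,d\nu=\int_{\mathcal E}W\,d\nu .
\end{equation}
Together with \eqref{pairs} this proves the lemma. \qed

\smallskip
Put $D(P)=-F'(1)$. It is the mean of $W\cdot1_{\{\text{there is a cycle}\}}$, so it is nonnegative. The two identities combine into
\begin{equation}\label{Didentity}
\int D(P)\,d\nu=\ex[\Pi_n]-n .
\end{equation}

\section{Proof of Theorem \ref{order}}

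Throughout we write
\[
\xi=1-e^{-x},\quad \eta=1-e^{-y},\qquad s=1+\sum_i\xi_i,\quad t=1+\sum_j\eta_j,
\]
where $\xi_i$ and $\eta_j$ correspond to $x_i$ and $y_j$. We also put $\kappa=21K^5$. The conditions (H1) and (H2) are symmetric in the two sexes, so each statement below has a mirror image.

By (H1), the law of $X_{ij}$ has hazard rate in $[1,K]$, with or without conditioning on $Y_{ij}$. Its density therefore lies between $e^{-Kx}$ and $Ke^{-x}$, and its distribution function lies between $\xi$ and $K\xi$. Let $H_{ij}(x,y)=\pr(X_{ij}<x,\,Y_{ij}<y)$, and let $h_{ij}(x,y)=\int_0^yf_{ij}(x,v)\,dv$ be its derivative in $x$. Then
\begin{equation}\label{Hbounds}
\eta e^{-Kx}\le h_{ij}\le K^2\eta e^{-x},\qquad e^{-K^2\eta x}\le1-H_{ij}\le e^{-\xi\eta}.
\end{equation}
For the lower bound on $1-H_{ij}$, note that $1-H_{ij}\ge\pr(X_{ij}\ge x)$, whence $h_{ij}/(1-H_{ij})\le K\cdot K\eta$.

\begin{Lemma}\label{row}
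Under $\nu(\,\cdot\mid\mu,\mathbf y)$, for every man $i$:

{\rm (1)} the density of $\xi_i$ is at most $8K^3te^{-t\xi}$;

{\rm (2)} if $j=\mu(i')\ne\mu(i)$, then $\kappa^{-1}\eta_j/t\le P_{ii'}\le\kappa\,\eta_j/t$;

{\rm (3)} the probability that $i$ has no candidate is at most $K^2te^{2-t}$.
\end{Lemma}

\begin{proof}
Let $w=\mu(i)$. Let $\varphi$ and $\Phi$ be the density and the distribution function of $X_{iw}$ given $Y_{iw}=y_w$. Put
\[
Q(x)=\prod_{j\ne w}\bigl(1-H_{ij}(x,y_j)\bigr),\qquad p=\int_0^\infty\varphi(x)Q(x)\,dx .
\]
Here $p$ is the probability that row $i$ contains no blocking pair, and the conditional density of $x_i$ is $\varphi Q/p$. By \eqref{Hbounds},
\[
e^{-K^2(t-1)x}\le Q(x)\le e^{2}e^{-t\xi},\qquad\text{so that}\qquad \frac1{K^2t}\le p\le\frac{8K}t .
\]
This gives (1). It also gives (3), since the probability there is $Q(\infty)/p$.

Integrating over the value $x$ that $i$ assigns to his best candidate, we have
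\begin{equation}\label{Pformula}
P_{ii'}=\frac1p\int_0^\infty\Phi(x)\,h_{ij}(x,y_j)\prod_{l\ne w,j}\bigl(1-H_{il}(x,y_l)\bigr)\,dx .
\end{equation}
The integrand is at most $e^3K^3\eta_j\,\xi e^{-t\xi}e^{-x}$, and $e^{-x}dx=d\xi$. So the integral is at most $21K^3\eta_j/t^2$. The integrand is also at least $\eta_j(1-e^{-x})e^{-K^2tx}$, so the integral is at least $\eta_j/(2K^4t^2)$. The bounds on $p$ now give (2).
\end{proof}

These crude bounds on the entries of $P$ are enough to control the determinant.

\begin{Lemma}\label{det}
For all $\mu$ and $\mathbf y$,
\[
T(P)\ge e^{-10\kappa^4},\qquad |F(z)|\le e^{\kappa^2|z|^2/2}\quad(z\in\mathbb C),\qquad D(P)\le e^{2\kappa^2}.
\]
\end{Lemma}

\begin{proof}
Put $\pi_i=\eta_{\mu(i)}/(t-1)$ and $\theta=(t-1)/t$. Then $\pi$ is a probability vector, and $\theta\pi_k/\kappa\le P_{ik}\le\kappa\theta\pi_k$ for $i\ne k$. Suppose that a matrix $R$ satisfies $0\le R_{ik}\le b\pi_k$. Schur's inequality, applied to the similar matrix $\bigl(\pi_i^{1/2}R_{ik}\pi_k^{-1/2}\bigr)$, bounds its eigenvalues:
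\begin{equation}\label{Schur}
\sum_k|\la_k|^2\le\sum_{i,k}\pi_iR_{ik}^2/\pi_k\le b^2 .
\end{equation}
Take $R=P$ and $b=\kappa$. Since $|1-\zeta|^2\le\exp(-2\operatorname{Re}\zeta+|\zeta|^2)$ and $\tr P=0$, we obtain the bound on $F$. Cauchy's estimate on the circle $|z-1|=1$ then gives the bound on $D$.

To bound $T$ from below, we modify the random digraph twice. First, each vertex with no arc receives one, with endpoint distributed as $\pi$. Second, the arc of each vertex $i$ is replaced by a loop with probability $\pi_i/2$. The first step cannot increase $W$. Neither can the second: after a loop is placed at $i$, only $i$ can be counted, and the cycles avoiding $i$ are unchanged. So $T(P)\ge T(R)$, where $R$ is the resulting stochastic matrix.

If $\theta<1/(2\kappa)$, then every row of $P$ has sum below $1/2$. Hence, whatever the value of $\theta$, after the first step the off-diagonal entries are at least $\pi_k/(2\kappa^2)$. After the second step,
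\[
\frac{\pi_k}{4\kappa^2}\le R_{ik}\le2\kappa\pi_k\qquad\text{for all }i,k .
\]
Put $c=1/(4\kappa^2)$. Then $R=c\,\mathbf 1\pi^{\top}+(1-c)R'$ with $R'$ stochastic. On vectors modulo constants $R$ acts as $(1-c)R'$, so its eigenvalues are $\la_1=1$ and $\la_2,\dots,\la_n$ with $|\la_k|\le1-c$. By \eqref{T}, $T(R)=\prod_{k\ge2}(1-\la_k)$. Now $\log|1-\la|\ge-\operatorname{Re}\la-|\la|^2/(2c)$ for $|\la|\le1-c$. With \eqref{Schur} this yields
\[
\log T(R)\ge-\tr R-\frac{(2\kappa)^2}{2c}\ge-2\kappa-8\kappa^4\ge-10\kappa^4.\qedhere
\]
\end{proof}

\subsection{Upper bound for $\ex[S_n]$}
Fix a woman $w$, and call $1-e^{-Y_{iw}}$ the \emph{level} of the pair $(i,w)$. Consider the following procedure. Run the men-proposing algorithm, one proposal at a time. When all men are engaged, output the fianc\'e of $w$ and let her reject him. From then on she accepts only a man who is better than all her previous suitors, and each such man is output and rejected in turn. Stop when some man has been rejected by every woman. Knuth, Motwani and Pittel \cite{KMP} proved that the men output are exactly the stable husbands of $w$, from the worst to the best.

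Let $\mathcal F_0$ be generated by all the $X_{ij}$ and by the $Y_{ij}$ with $j\ne w$. Given $\mathcal F_0$, the $n$ levels at $w$ are independent, and each has a distribution function lying between $u$ and $Ku$. Reveal the level of a man when he proposes to $w$, and let $\mathcal F_k$ be the information after $k$ such proposals. The identity of the $k$-th suitor, if there is one, is $\mathcal F_{k-1}$-measurable.

Let $\rho_k$ be the least level among the first $k$ suitors. Here $\rho_0=1$, and $\rho_k=\rho_{k-1}$ if there is no $k$-th suitor. Put
\[
J_k=1_{\{\rho_k<\rho_{k-1}\}},\qquad \Delta_k=\log(\rho_{k-1}/\rho_k).
\]
Every stable husband is a suitor with $J_k=1$, and every suitor with $J_k=1$ who comes after the first output is a stable husband. For $a\ge0$,
\begin{equation}\label{jump}
K^{-1}e^{-a}\le\pr(\Delta_k\ge a\mid\mathcal F_{k-1},J_k=1)\le Ke^{-a}.
\end{equation}
Let $d_k=\ex[\Delta_k\mid\mathcal F_{k-1},J_k=1]$. Then, for any $\mathcal F_{k-1}$-measurable indicators $I_k$,
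\begin{equation}\label{Wald}
\ex\sum_kI_k\Delta_k=\ex\sum_kI_kJ_kd_k,\qquad K^{-1}\le d_k\le1+\log K .
\end{equation}

Take $I_k=1_{\{\rho_{k-1}\le u\}}$. Then $\sum_kI_k\Delta_k\le\log^+(u/\rho_*)$, where $\rho_*$ is the least of all $n$ levels. Since $\pr(\rho_*\le v)\le Knv$,
\begin{equation}\label{total}
\ex\sum_k1_{\{\rho_{k-1}\le u\}}\Delta_k\le1+\log^+(Knu).
\end{equation}
At most one $k$ has $\rho_k\le u<\rho_{k-1}$. Summing over $w$, we conclude that for $0<u\le1$,
\begin{equation}\label{lowpairs}
\ex\bigl[\#\{\text{stable pairs of level}\le u\}\bigr]\le n\bigl(1+K+K\log^+(Knu)\bigr).
\end{equation}
The case $u=1$ bounds $\ex[\Pi_n]$. By Lemmas \ref{basic} and \ref{det},
\[
\ex[S_n]\le e^{10\kappa^4}\int T(P)\,d\nu=e^{10\kappa^4}\ex[\Pi_n]\le\exp(CK^{20})\,n\log n .
\]

\subsection{Lower bound for $\ex[S_n]$}
From now on $K$ is fixed, and the implied constants may depend on it. Put
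\[
\ell=\log^2n,\qquad L=\ell^2 .
\]
Adapting a term from \cite{KMP}, we say that a property holds \emph{quite surely} (q.s.) if the set where it fails has $\nu$-measure $O(n^{-A})$ for every $A$. In that case, with probability $1-o(1)$, all stable matchings have the property. We now know that $\nu$ has mass $O(n\log n)$. So it is enough to show that the conditional probability of failure, given $(\mu,\mathbf y)$ or $(\mu,\mathbf x)$ or $(\mathbf x,\mathbf y)$, is superpolynomially small.

Lemma \ref{row}(1) and its mirror image give $\nu(\xi_i>u\mid\mu,\mathbf y)\le8K^3e^{-tu}$ and $\nu(\xi_i\le u\mid\mu,\mathbf y)\le8K^3tu$, and the same for $\eta_j$ with $s$ in place of $t$. Using conditional independence and Hoeffding's inequality, we find that q.s.
\begin{gather}
\max_i\xi_i\le\ell/t,\qquad\max_j\eta_j\le\ell/s,\label{Q1}\\
st\ge n/(64K^3),\label{Q2}\\
\#\{j:\eta_j\le1/(s\ell)\}\le n/\log n.\label{Q3}
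\end{gather}
For \eqref{Q2}, note that each $\xi_i$ exceeds $1/(32K^3t)$ with conditional probability at least $3/4$, so q.s.\ at least half of them do.

In the women-optimal matching $\Gamma$ is acyclic, so some man has no candidate. By Lemma \ref{row}(3), this event together with $t>L$ has superpolynomially small $\nu$-measure. Thus, with probability $1-o(1)$, the women-optimal matching has $t\le L$ and, by symmetry, the men-optimal matching has $s\le L$.

Let $\eta_w^-$ and $\eta_w^+$ be the levels of the best and the worst stable husbands of $w$. These are her husbands in the women-optimal and the men-optimal matchings. If $t\le L$ in the first matching, then at most $n/\log n$ women have $\eta^-_w>L\log n/n$. If $s\le L$ and \eqref{Q3} hold in the second, then at most $n/\log n$ women have $\eta^+_w\le1/(L\ell)$. Since $\eta_w^+\ge\eta_w^-$ always, it follows that
\begin{equation}\label{range}
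\sum_w\ex\log(\eta_w^+/\eta_w^-)\ge(1-o(1))\,n\log n .
\end{equation}

Now let $I_k$ indicate that the $k$-th proposal to $w$ comes after the first output. Then $\sum_kI_k\Delta_k=\log(\eta_w^+/\eta_w^-)$, and $w$ has $1+\sum_kI_kJ_k$ stable husbands. By \eqref{Wald} and \eqref{range},
\[
\ex[\Pi_n]-n\ge(1-o(1))\frac{n\log n}{1+\log K}.
\]
By \eqref{Didentity} and Lemma \ref{det}, $\ex[S_n]\ge e^{-2\kappa^2}(\ex[\Pi_n]-n)$. This proves the lower bound for large $n$, and $S_n\ge1$ covers the remaining values. \qed

\section{Proof of Theorem \ref{sharp}}

We now assume (H2) as well. Since $1\le A_{ij}\le K^2$, the equations $\alpha_i\sum_jA_{ij}\beta_j=1$ show that $\alpha_i/\alpha_{i'}\le K^2$, and likewise $\beta_j/\beta_{j'}\le K^2$. Therefore
\begin{equation}\label{Mbounds}
K^{-4}\le nM_{ij}\le K^4 .
\end{equation}
Our aim is to show that $D(P)$ in \eqref{Didentity} may be replaced by
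\[
D_M:=e\prod_{k\ge2}(1-\sigma_k^2)e^{\sigma_k^2}\in(0,e].
\]

\subsection{The number of stable pairs}
We claim that
\begin{equation}\label{Pisim}
\ex[\Pi_n]\sim n\log n .
\end{equation}
By (H2), the conditional density of a level given $\mathcal F_0$ is constant on $[0,\delta]$ up to a factor that tends to $1$, uniformly, as $\delta\to0$. So for each $\eps\in(0,1)$ there is a $\delta>0$ such that $|d_k-1|\le\eps$ whenever $\rho_{k-1}\le\delta$.

The remaining steps are few. By \eqref{jump}, the mean of $\min(\Delta_k,1)$ given $\mathcal F_{k-1}$ and $J_k=1$ is at least $1/(2K)$. The sum of $\min(\Delta_k,1)$ over the $k$ with $\rho_{k-1}>\delta$ is at most $1+\log(1/\delta)$. Hence
\[
\ex\sum_k1_{\{\rho_{k-1}>\delta\}}J_k\le2K\bigl(1+\log(1/\delta)\bigr)=O_\eps(1).
\]
So \eqref{Wald} and \eqref{total} give $\ex[\Pi_n]\le(1-\eps)^{-1}n\log n+O_\eps(n)$. Similarly \eqref{Wald} and \eqref{range} give $(1+\eps)\ex[\Pi_n]\ge(1-o(1))n\log n-O_\eps(n)$. This proves \eqref{Pisim}.

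\subsection{Matchings close to the extremal ones}
Let $\mathcal B=\{s>L,\ t>L\}$. We claim that
\begin{equation}\label{ends}
\nu(\mathcal B^c)=O(n\log\log n).
\end{equation}
By \eqref{Q1} and \eqref{Q2}, q.s.\ the inequality $t\le L$ implies the event
\[
\mathcal E=\bigl\{\max_j\eta_j\le u\bigr\},\qquad u=64K^3\ell L/n,
\]
which is determined by $\mathbf y$. By Lemma \ref{det} and \eqref{local}, $\nu(\mathcal E)\le e^{10\kappa^4}\int_{\mathcal E}W\,d\nu$. In \eqref{pairs} each stable pair is counted once, at a matching that contains it. So the last integral is at most the expected number of stable pairs of level at most $u$. By \eqref{lowpairs} that number is $O(n\log\log n)$. The case $s\le L$ is symmetric, and \eqref{ends} follows.

In the rest of the proof, the statement that $Z=o(1)$ q.s.\ on $\mathcal B$ means the following: for each fixed $\eps>0$, q.s.\ either $\mathcal B$ fails or $|Z|\le\eps$. All such estimates are uniform in their parameters, so we may combine polynomially many of them.

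\subsection{The values of the matched pairs}
Put
\[
u_i=\sum_jA_{ij}y_j,\qquad v_j=\sum_iA_{ij}x_i,\qquad z_j=v_jy_j .
\]

\begin{Lemma}\label{values}
Quite surely on $\mathcal B$, we have $\max_jz_j=O(\ell)$, and for all $i\ne i'$,
\begin{equation}\label{Papprox}
P_{ii'}=(1+o(1))\,M_{i,\mu(i')}\,z_{\mu(i')} .
\end{equation}
Moreover, for any deterministic array $(c_{ij})$ with entries $O(1)$, q.s.\ on $\mathcal B$,
\begin{equation}\label{zsum}
\sum_ic_{i,\mu(i)}\,z_{\mu(i)}=\sum_ic_{i,\mu(i)}+o(n).
\end{equation}
\end{Lemma}

\begin{proof}
Condition on $(\mu,\mathbf y)$, and suppose that $t>L$ and $\max_j\eta_j\le1/\ell$. By \eqref{Q1}, this holds q.s.\ on $\mathcal B$. Then $t-1\le u_i\le2K^2t$. We use the notation from the proof of Lemma \ref{row}. In the range $\xi\le\ell/t$, both $x$ and all the $y_j$ are $o(1)$. So by (H2), uniformly in this range,
\begin{gather*}
\varphi(x)\sim\varphi(0),\qquad h_{ij}(x,y_j)\sim A_{ij}y_j,\qquad H_{ij}(x,y_j)\sim A_{ij}xy_j,\\
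Q(x)=\exp\bigl(-(1+o(1))u_ix\bigr).
\end{gather*}
Outside the range, $x_i$ has conditional probability $O(e^{-\ell})$. It follows that the variables $u_ix_i1_{\{\xi_i\le\ell/t\}}$ are conditionally independent, are of size $O(\ell)$, and have means $1+o(1)$. Quite surely the indicators all equal $1$.

Apply Hoeffding's inequality with the weights $A_{ij}t/u_i$, which are bounded above and below. We obtain the first of the relations
\begin{equation}\label{balance}
v_j\sim\sum_i\frac{A_{ij}}{u_i},\qquad u_i\sim\sum_j\frac{A_{ij}}{v_j}\qquad\text{q.s.\ on }\mathcal B,
\end{equation}
and the second is its mirror image. The mirror argument also shows that, given $(\mu,\mathbf x)$, the truncated $z_j$ are independent, of size $O(\ell)$, and have means $1+o(1)$. This gives the bound on $\max_jz_j$ and, by Hoeffding's inequality, \eqref{zsum}.

Put $\hat u_i=\alpha_iu_i$ and $\hat v_j=\beta_jv_j$. Then \eqref{balance} reads
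\[
\hat v_j\sim\sum_iM_{ij}/\hat u_i,\qquad \hat u_i\sim\sum_jM_{ij}/\hat v_j .
\]
For a positive vector $g$ let $\osc g=\max g/\min g-1$. This quantity is unchanged when the entries are inverted, and it is $O(1)$ for $\hat u$ and $\hat v$. By \eqref{Mbounds}, both $M$ and $M^{\top}$ are mixtures of the matrix with all entries $1/n$, taken with weight $K^{-4}$, and a stochastic matrix. So each of them multiplies $\osc$ by at most $1-K^{-4}$. Hence
\[
\osc\hat v\le(1-K^{-4})\osc\hat u+o(1),\qquad\osc\hat u\le(1-K^{-4})\osc\hat v+o(1).
\]
Thus both oscillations are $o(1)$, and
\begin{equation}\label{hyper}
\alpha_iu_i\cdot\beta_jv_j=1+o(1)\qquad\text{for all }i,j .
\end{equation}

Finally consider \eqref{Pformula}, with $j=\mu(i')$. By the upper bound on its integrand, the range $\xi>\ell/t$ contributes at most $\kappa(1+\ell)e^{-\ell}\eta_j/t$, which is $o(P_{ii'})$. In the range $\xi\le\ell/t$ the integrand is $(1+o(1))A_{ij}y_j\Phi(x)Q(x)$. Therefore $P_{ii'}\sim\gamma_iA_{ij}y_j$, where $\gamma_i$ does not depend on $j$. By Lemma \ref{row}(3) the row sum of $P$ is $1-o(1)$, and the omitted term $A_{i,\mu(i)}y_{\mu(i)}$ is $o(u_i)$. So $\gamma_i\sim1/u_i$, and \eqref{hyper} gives \eqref{Papprox}.
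\end{proof}

\subsection{The distribution of the matching}
We use two classical bounds for permanents. Every doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$ (Egorychev \cite{Ego}, Falikman \cite{Fal}). A $0$--$1$ matrix with positive row sums $d_i$ has permanent at most $\prod_i(d_i!)^{1/d_i}$ (Br\`egman \cite{Bre}).

\begin{Lemma}\label{matching}
For any deterministic array $(c_{ij})$ with entries $O(1)$, q.s.\ on $\mathcal B$,
\[
\sum_ic_{i,\mu(i)}=\sum_{i,j}M_{ij}c_{ij}+o(n).
\]
\end{Lemma}

\begin{proof}
Under $\nu$, the density of $(\mu,\mathbf x,\mathbf y)$ is
\[
\prod_{i,j}\bigl(1-H_{ij}(x_i,y_j)\bigr)\cdot\prod_i\frac{f_{i,\mu(i)}(x_i,y_{\mu(i)})}{1-H_{i,\mu(i)}(x_i,y_{\mu(i)})}.
\]
The first product does not involve $\mu$. Condition on vectors $\mathbf x,\mathbf y$ with all $\xi_i,\eta_j\le1/\ell$; this holds q.s.\ on $\mathcal B$. Each factor of the second product is then $(1+o(1))A_{i,\mu(i)}$. So the conditional probability of $\mu$ is at most
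\[
e^{o(n)}\,\frac{\prod_iM_{i,\mu(i)}}{\per M}\le e^{n+o(n)}\prod_iM_{i,\mu(i)} .
\]

Fix a real $\tau$. Let $B_{ij}=M_{ij}e^{\tau c_{ij}}$, with row sums $r_i$ and largest entry $b$. By \eqref{Mbounds}, $r_i/b$ is of exact order $n$. Consider a random $0$--$1$ matrix with independent entries of means $B_{ij}/b$. Its expected permanent is $b^{-n}\per B$, and its row sums are independent with means $r_i/b$. For each $\eps>0$ we have $(d!)^{1/d}\le(1+\eps)d/e+O_\eps(1)$. So Br\`egman's bound gives
\[
\per B\le e^{-n+o(n)}\prod_ir_i .
\]
Also $\log r_i\le\tau\sum_jM_{ij}c_{ij}+O(\tau^2)$ by Hoeffding's lemma. Therefore the conditional mean of $\exp\bigl(\tau\sum_ic_{i,\mu(i)}\bigr)$ is at most
\[
\exp\Bigl(\tau\sum_{i,j}M_{ij}c_{ij}+O(\tau^2n)+o(n)\Bigr).
\]
Taking $\tau$ small and of either sign, we see that a deviation of $\eps n$ has exponentially small conditional probability.
\end{proof}

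\subsection{Evaluation of the determinant}
Define a matrix $G$, with rows indexed by women and columns by men, by $G_{ji}=z_j1_{\{\mu(i)=j\}}$. Then \eqref{Papprox} says that $P_{ii'}\sim(MG)_{ii'}$ for $i\ne i'$. By \eqref{zsum} and Lemma \ref{matching}, for every deterministic matrix $C$ with entries $O(1/n)$,
\begin{equation}\label{linear}
\tr(CG)=\tr(CM^{\top})+o(1)\qquad\text{q.s.\ on }\mathcal B .
\end{equation}

Let $N_k=(MM^{\top})^kM$. Its entries are averages of entries of $M$, so they too obey \eqref{Mbounds}. We claim that for each fixed $k\ge0$, q.s.\ on $\mathcal B$,
\begin{equation}\label{powers}
(MG)^kM=(1+o(1))N_k\qquad\text{entrywise}.
\end{equation}
This is trivial for $k=0$. Suppose that it holds for $k$. All the matrices are nonnegative, so $(MG)^{k+1}M=(1+o(1))N_kGM$ entrywise. The $(a,b)$ entry of $N_kGM$ equals $n^{-1}\tr(CG)$, where $C_{ij}=n(N_k)_{aj}M_{ib}$. By \eqref{linear}, it equals
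\[
(N_kM^{\top}M)_{ab}+o(1/n)=(N_{k+1})_{ab}+o(1/n),
\]
which completes the induction.

Applying \eqref{powers} and then \eqref{linear}, we find that for each fixed $k\ge1$,
\[
\tr(MG)^k=(1+o(1))\tr(N_{k-1}G)=\tr(MM^{\top})^k+o(1).
\]
These traces are $O(1)$, since $\tr MM^{\top}\le K^4$. The entries of $MG$ are $O(\ell/n)$. So, for $k\ge2$, the terms of $\tr(MG)^k$ that use a diagonal entry contribute $O(\ell/n)\tr(MG)^{k-1}=o(1)$. We conclude that q.s.\ on $\mathcal B$,
\begin{equation}\label{traces}
\tr P=0,\qquad\tr P^k=\sum_l\sigma_l^{2k}+o(1)\quad\text{for each fixed }k\ge2 .
\end{equation}

Introduce the entire function
\[
F_M(z)=\prod_{l=1}^n(1-z\sigma_l^2)e^{z\sigma_l^2}.
\]
For small $z$,
\[
F(z)=\exp\Bigl(-\sum_{k\ge1}\frac{z^k}k\tr P^k\Bigr),\qquad F_M(z)=\exp\Bigl(-\sum_{k\ge2}\frac{z^k}k\sum_l\sigma_l^{2k}\Bigr).
\]
By \eqref{traces}, the Taylor coefficients of $F$ and $F_M$ of any fixed order differ by $o(1)$. Both functions are $O(1)$ on the disc $|z|\le2$. For $F$ this is Lemma \ref{det}, and for $F_M$ it follows from
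\[
|F_M(z)|\le\exp\Bigl(\tfrac12|z|^2\sum_l\sigma_l^4\Bigr),\qquad\sum_l\sigma_l^4\le K^4 .
\]
So their coefficients of order $r$ are $O(2^{-r})$, and consequently $F'(1)=F_M'(1)+o(1)$. Since $\sigma_1=1$, we have $-F_M'(1)=D_M$. Thus
\[
D(P)=D_M+o(1)\qquad\text{q.s.\ on }\mathcal B .
\]

Both $D(P)$ and $D_M$ are bounded, the mass of $\nu$ is $O(n\log n)$, and $\nu(\mathcal B^c)=o(n\log n)$ by \eqref{ends}. Therefore
\[
\int D(P)\,d\nu=D_M\,\ex[S_n]+o(n\log n).
\]
By \eqref{Didentity} and \eqref{Pisim}, the left side is asymptotic to $n\log n$. Hence
\[
\ex[S_n]\sim\frac{n\log n}{D_M}=e^{-1}n\log n\prod_{k=2}^n\frac{e^{-\sigma_k^2}}{1-\sigma_k^2},
\]
and Theorem \ref{sharp} is proved. \qed

\end{document}
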